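\documentclass[preprint,aps,prd,amsmath,amssymb]{revtex4}

\begin{document}

\title{The Hadronization Temperature from Tunneling behind the Confining Wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a Boltzmann spectrum for the hadrons emitted by the heavy resonance produced in $e^+e^-$ annihilation in the Witten--Sakai--Sugimoto model. No horizon is added by hand and no statistical hypothesis is made. For the flavor-singlet current, every pseudoscalar, vector and axial-vector meson and every tensor glueball is emitted with a spectrum that falls as a known power times $e^{-E/T}$. The temperature is the same for all of them: $T=M_{KK}/B(\frac13,\frac12)\simeq226$ MeV. Its inverse is the imaginary time in which a light ray tunnels from the confining wall to the singularity behind it and back. We obtain the pion spectrum in closed form and prove a Boltzmann bound on all two-meson widths, uniform in the collision energy. For the isovector current the pion amplitude has an additional power-law term, which we also compute.
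\end{abstract}

\maketitle

\section{Introduction}

The conversion of partons into hadrons cannot yet be calculated from QCD, but it shows a simple regularity. In the Statistical Hadronization Model, which goes back to Fermi and Hagedorn \cite{Fermi,Hagedorn}, a hadron of energy $E$ has weight $e^{-E/T}$, with $T$ independent of the species and of the collision energy. The model works even in $e^+e^-$ annihilation \cite{Becattini}, where rescattering cannot produce equilibrium.

Castorina, Kharzeev and Satz proposed that this weight comes from tunneling through a color event horizon \cite{CKS}. More recent work relates it to the entanglement of the confining string \cite{BFV,GKM,Kharzeev}.

Bechi gave the tunneling idea a holographic form \cite{Bechi}. He replaced the hard wall of AdS/QCD by a Rindler-like horizon at $z=1/a$, and found that a parton crosses it with WKB probability $e^{-2\pi E/a\hbar}$. The metric is a toy model that breaks four-dimensional Lorentz invariance. The hadron wave functions do not enter, and the temperature is fitted through $a$.

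The other holographic argument for a thermal spectrum is due to Hatta and Matsuo \cite{HM}. They estimated a many-hadron vertex in the hard-wall model by a saddle point at complex radial position. They found a factor $e^{-cQ/\Lambda}$, with $Q$ the collision energy, and inserted it in the statistical ansatz of Bjorken and Brodsky \cite{BB}. The constant $c$ depends on the vertex and on an assumed multiplicity. To our knowledge, neither a Boltzmann spectrum nor its temperature has been derived from the hadron couplings of a top-down confining dual.

We give such a derivation for the quantity considered in \cite{Bechi}, the energy distribution of a hadron emitted in the first step of the fragmentation. The temperature is
\begin{equation}\label{T}
T=\frac{M_{KK}}{B(\frac13,\frac12)}=\frac{\Gamma(5/6)}{\sqrt\pi\,\Gamma(1/3)}\,M_{KK}\simeq0.238\,M_{KK},
\end{equation}
where $M_{KK}$ is the confinement scale of the model. The main results are the bound \eqref{bound}, valid at every collision energy, and the high-energy spectra \eqref{limit}, \eqref{thermal}, \eqref{pion} and \eqref{gluethermal}.

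\section{Tunneling behind the wall: motivations and set-up}

It was argued in \cite{Bechi} that the infrared wall should be impenetrable classically but not quantum mechanically. A smooth confining geometry already has this property. Spacetime ends at the wall, but hadron wave functions continue analytically beyond it, and this continuation controls their couplings.

At large $N$ a virtual photon turns into a narrow resonance, a highly excited Kaluza--Klein mode, which then decays. Such decays are known to favor channels near threshold \cite{CRT,CRS,LRR}. The couplings of highly excited hadrons reduce to averages over the radial direction \cite{HYS}. Two further ideas that we use are also known. Semiclassical matrix elements are governed by complex singularities of the classical motion \cite{LL}, and triple products of eigenfunctions on compact analytic manifolds decay exponentially \cite{Sarnak,Zelditch,GS}. Our problem has an asymptotic boundary and we need the exact exponent, so we prove the required estimates directly.

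We use Witten's background \cite{Witten},
\begin{equation}
ds^2=\Big(\frac UR\Big)^{3/2}\big(dx^\mu dx_\mu+f\,d\tau^2\big)+\Big(\frac RU\Big)^{3/2}\Big(\frac{dU^2}{f}+U^2d\Omega_4^2\Big),\qquad f=1-\frac{U_{KK}^3}{U^3},
\end{equation}
with $N_f$ antipodal D8-branes \cite{SS1,SS2}. We set $M_{KK}=3U_{KK}^{1/2}/2R^{3/2}=1$ and $v=U/U_{KK}$. The conformal coordinate $\xi$ along the branes is defined by
\begin{equation}\label{v}
v'^2=\tfrac49(v^3-1),\qquad v(0)=1,\qquad v''=\tfrac23v^2 .
\end{equation}
It runs over $(-\ell,\ell)$, with $\ell=\frac12B(\frac16,\frac12)$. The wall is at $\xi=0$ and the boundary is at $\xi=\pm\ell$. Near the wall the $(\xi,\tau)$ metric is proportional to $d\xi^2+\xi^2d\tau^2$, so the wall is a Euclidean Rindler horizon. We also write $z=\xi+\ell$.

At leading order in $1/N$ and $1/\lambda$ the mesons are described by \cite{SS1,SS2}
\begin{equation}\label{action}
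S=-\frac\kappa2\int d^4x\,d\xi\;v\,{\rm tr}\,F_{AB}F^{AB}+\frac{N}{24\pi^2}\int{\rm tr}\,(A\,dA\,dA+\dots),\qquad \kappa=\frac{\lambda N}{216\pi^3}.
\end{equation}
Indices are contracted with the flat mostly-plus metric, and the dots are the quartic and quintic Chern--Simons terms. As in \cite{SS2}, we keep the $SO(5)$-invariant sector and omit the transverse scalar of the branes. All our statements concern tree-level widths in this theory.

With generators normalized by ${\rm tr}\,t^at^b=\delta^{ab}$, the canonical fields are defined by
\begin{equation}
\sqrt{2\kappa}\,A_\mu=\sum_{n\ge1}\psi_n(\xi)V^n_\mu(x),\qquad \sqrt{2\kappa}\,A_\xi=\phi_0(\xi)\Pi(x),\qquad \phi_0=\frac1{\sqrt\pi\,v},
\end{equation}
\begin{equation}\label{modes}
-(v\psi_n')'=m_n^2v\psi_n,\qquad \psi_n(\pm\ell)=0,\qquad\int v\psi_n^2\,d\xi=1 .
\end{equation}
Odd $n$ are vector mesons, even $n\ge2$ are axial-vector mesons, and $\Pi$ is the massless pseudoscalar. We give $\Pi$ the label $n=0$, with $m_0=0$ and $\psi_0=0$, and put $\phi_n=\psi_n'/m_n$ for $n\ge1$. Under $\xi\to-\xi$, $\phi_n$ has parity $(-1)^n$ and $\psi_n$ has the opposite parity.

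The solution of \eqref{v} is the Weierstrass function $v=9\wp(\xi-\ell)$ with $g_2=0$ and $g_3=4/729$. Its lattice is hexagonal \cite{DLMF}, with periods
\begin{equation}
2\ell\quad\text{and}\quad\ell+3ib,\qquad b=\ell/\sqrt3 .
\end{equation}
Modulo the lattice, $v$ has a double pole at $\xi=\ell$ and simple zeros at $\xi=\pm ib$. Its derivative vanishes at $\xi=0$ and at two points with ${\rm Im}\,\xi=3b/2$. At a distance $\delta$ from any zero, \eqref{v} gives
\begin{equation}\label{zero}
v=\pm\tfrac{2i}3\,\delta\,[1+O(\delta^3)] .
\end{equation}
Along $\xi=is$ the function $v$ is real and decreases from $1$ to $0$ as $s$ goes from $0$ to $b$. Hence
\begin{equation}\label{b}
2b=3\int_0^1\frac{dv}{\sqrt{1-v^3}}=B(\tfrac13,\tfrac12)=\frac1T .
\end{equation}
Radial light rays obey $dt=\pm d\xi$. So $1/T$ is the imaginary time of a round trip from the wall to the singularity $U=0$.

\section{Tunneling behind the wall: the calculation}

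We study the process
\[
e^+e^-\to\gamma^\star\to V_n\to V_{n'}+h .
\]
The resonance has mass $M=m_n$, and the recoiling meson has mass $M'=m_{n'}$. In the rest frame of $V_n$ the hadron $h$ has mass $m$, energy $E$ and momentum $\mathbf p$, with $p=|\mathbf p|$. The photon couples to the flavor-singlet current, which for $N_f=2$ is the isoscalar part of the electromagnetic current. The isovector part is treated at the end.

\emph{The amplitudes.} A singlet has no Yang--Mills cubic vertex, so it decays to two mesons through the Chern--Simons term. The third variation of that term is $(N/4\pi^2)\int{\rm tr}\,A_h\,dA_n\,dA_{n'}$. The two daughters are in conjugate flavor states, and we quote widths per flavor state. Define
\begin{equation}
g=\frac{N}{4\pi^2\sqrt{N_f}\,(2\kappa)^{3/2}},\qquad X_{ij;k}=\int_0^{2\ell}\psi_i\psi_j\phi_k\,dz,
\end{equation}
and let $[a,b,c,d]=\epsilon^{\mu\nu\rho\sigma}a_\mu b_\nu c_\rho d_\sigma$. Let $P,P',q$ be the four-momenta of $V_n,V_{n'},h$, and $e,e',\varepsilon$ real polarization vectors.

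For $h\ge1$ the vertex is $g$ times
\[
[\varepsilon,e,P',e']\int\psi_h\psi_n'\psi_{n'}\,dz+[\varepsilon,e,P,e']\int\psi_h\psi_n\psi_{n'}'\,dz .
\]
We use $P'=P-q$ and integrate by parts. Up to a phase this gives the first line below, and inserting $A_\xi$ for $A_h$ gives the second:
\begin{equation}\label{amp}
\begin{aligned}
\mathcal M&=g\,\big\{m\,X_{nn';h}\,[\varepsilon,e,P,e']+M\,X_{hn';n}\,[\varepsilon,e,q,e']\big\}&&(h\ge1),\\
\mathcal M&=g\,X_{nn';0}\,[q,e,P,e']&&(h=0).
\end{aligned}
\end{equation}
There is no vertex with two pseudoscalars. Parity in $\xi$ requires $n+n'+h$ to be even. The width is $p\,\overline{|\mathcal M|^2}/8\pi M^2$, with an extra $1/2$ for identical daughters.

\emph{The wave functions.} A Darboux transformation removes the singularity of \eqref{modes} at the boundary. Put $w=v^{-1/2}$, positive for $0<z<2\ell$, and $u_n=\phi_n/w$. Equation \eqref{v} gives $w''=-w^5/3$. Substitution then shows that \eqref{modes} is equivalent to
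\begin{equation}\label{hill}
-u_n''-\tfrac13w^4u_n=m_n^2u_n,\qquad u_n|_{z=0,2\ell}=0,\qquad\int_0^{2\ell}u_n^2\,dz=1,
\end{equation}
with inverse map
\begin{equation}\label{inverse}
\psi_n=(w'u_n-wu_n')/m_n .
\end{equation}
The boundary conditions match because $\psi_n\sim z^3$ and $w\sim z/3$ at $z=0$, and similarly at $z=2\ell$. The nodeless solution $u_0=w/\sqrt\pi$ is the pseudoscalar. Put $\nu_j=j\pi/2\ell$. Since $0\le w^4\le1$ on the real axis, the min-max principle gives
\begin{equation}\label{masses}
\nu_{n+1}^2-\tfrac13\le m_n^2\le\nu_{n+1}^2 .
\end{equation}

In the strip $|{\rm Im}\,z|<b$ the function $v$ has only double poles and no zeros, so $w$ is holomorphic there. It is odd about $z=0$ and about $z=2\ell$, hence $4\ell$-periodic. By \eqref{hill}, every $u_n$ has these same properties. Therefore $\phi_n$ and $\psi_n$ are holomorphic in the strip and $4\ell$-periodic, with $\phi_n$ even and $\psi_n$ odd in $z$.

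We need bounds uniform in $n$, and we obtain them by an argument of Combes--Thomas type \cite{CT} in frequency space. Fix $0<c<b$. For $F=\sum_{j\in\mathbb Z}F_je^{i\nu_jz}$ and $\mu\ge0$, define
\begin{equation}
\|F\|_\mu=\sum_j|F_j|\,\exp\!\big(c\,\big||\nu_j|-\mu\big|\big).
\end{equation}
This norm is finite for $4\ell$-periodic functions holomorphic in the strip, and it bounds $|F|$ on the real axis. The triangle inequality gives $\|FG\|_\mu\le\|F\|_0\|G\|_\mu$.

Take $\mu=\nu_{n+1}$ and write $u_n=\alpha\sin\mu z+r$, where $r$ has no components with $|j|=n+1$ and $\alpha\ge0$. The normalization gives $\alpha\le\ell^{-1/2}$. In Fourier space \eqref{hill} reads
\[
(\nu_j^2-m_n^2)(u_n)_j=\tfrac13(w^4u_n)_j .
\]
For $|j|\ne n+1$ and large $n$, \eqref{masses} implies $|\nu_j^2-m_n^2|\ge\frac12\nu_1(|\nu_j|+\mu)$. Summing with the weights, we get
\begin{equation}
\mu\|r\|_\mu+\|r'\|_\mu\le\frac{2}{3\nu_1}\,\|w^4\|_0\,\big(\alpha+\|r\|_\mu\big).
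\end{equation}
Thus $\|r\|_\mu=O(1/n)$ and $\|r'\|_\mu=O(1)$, and the normalization gives $\alpha=\ell^{-1/2}+O(n^{-2})$. With \eqref{inverse},
\begin{equation}\label{wkb}
\phi_n=\frac{w}{\sqrt\ell}\sin\mu z+O(1/n),\qquad\psi_n=-\frac{w}{\sqrt\ell}\cos\mu z+O(1/n),
\end{equation}
where the errors are measured in $\|\cdot\|_\mu$. The finitely many remaining modes have finite norm, and $|m_n-\nu_{n+1}|$ is bounded. So $\|\phi_n\|_{m_n}$ and $\|\psi_n\|_{m_n}$ are bounded uniformly in $n$.

\emph{A Boltzmann bound at every collision energy.} Let $K=M-M'-m$ be the kinetic energy released in the decay. Each overlap in \eqref{amp} has an integrand that is even in $z$, so it is half of an integral over the full period $4\ell$. It is therefore $2\ell$ times a sum of products of Fourier coefficients with $j_1+j_2+j_3=0$. Let $j_1,j_2,j_3$ refer to $V_n,V_{n'},h$. In each term $|\nu_{j_1}|\le|\nu_{j_2}|+|\nu_{j_3}|$, and hence
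\[
K\le\big||\nu_{j_1}|-M\big|+\big||\nu_{j_2}|-M'\big|+\big||\nu_{j_3}|-m\big| .
\]
The uniform norm bounds now give $|X|\le Ce^{-cK}$ for every overlap, with $C$ depending only on $c$.

Each daughter has kinetic energy at most $K$. So the components of $\varepsilon$ and $e'$ are at most $1+K/m_1$, and those of $q$ are at most $m+K$. It follows that
\[
|\mathcal M|\le C'gM(1+m)(1+K)^3e^{-cK}.
\]
Given $T'>T$, choose $c$ with $1/T'<2c<2b$. Then there is a constant $C_{T'}$ such that, \emph{for all $n$, $n'$ and $h$},
\begin{equation}\label{bound}
\Gamma(V_n\to V_{n'}+h)\le C_{T'}\,g^2\,(1+m)^3\,e^{-K/T'} .
\end{equation}
The right side does not depend on the collision energy. We show below that no such bound holds for any $T'<T$.

\emph{The high-energy spectrum.} Fix $h$ and $k=n-n'$, and let $n\to\infty$. By \eqref{masses}, $E=(M^2-M'^2+m^2)/2M$ tends to $\nu_k$. The spectrum thus consists of equally spaced lines, at $E=\nu_k>m$ with $k-h$ even. Inserting \eqref{wkb} in the overlaps and using the Riemann--Lebesgue lemma, we find $X_{nn';h}\to\mathcal C$ and $X_{hn';n}\to-\mathcal S$, where
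\begin{equation}\label{CS}
\mathcal C=\frac1{2\ell}\int_0^{2\ell}\frac{\phi_h}{v}\cos Ez\,dz,\qquad\mathcal S=\frac1{2\ell}\int_0^{2\ell}\frac{\psi_h}{v}\sin Ez\,dz .
\end{equation}
These are Fourier transforms of the field of the hadron along a radial light ray.

In this limit $V_{n'}$ is at rest and $e'$ is purely spatial. For $h\ge1$, up to a phase,
\[
\mathcal M/M\to g\,(\mathbf e\times\mathbf e')\cdot\big\{m\,\mathcal C\,\boldsymbol\varepsilon-\mathcal S\,(E\boldsymbol\varepsilon-\varepsilon^0\mathbf p)\big\}.
\]
The vector in braces has length $|E\mathcal C-m\mathcal S|$ for longitudinal $h$, and $|m\mathcal C-E\mathcal S|$ for each transverse polarization. For $h=0$ it is replaced by $\mathcal C\mathbf p$. Averaging over $e$ and summing over $e'$ gives a factor $2/3$. The limiting width is therefore, for every $h\ge0$,
\begin{equation}\label{limit}
\Gamma_h(E)=\frac{g^2p}{12\pi}\Big[(E\,\mathcal C-m\,\mathcal S)^2+2\,(m\,\mathcal C-E\,\mathcal S)^2\Big].
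\end{equation}
By \eqref{bound} and dominated convergence, the sum over lines and all its energy moments converge as well.

\emph{The temperature.} The parities in $z$ allow us to replace $\cos Ez$ by $e^{iEz}$ and $\sin Ez$ by $-ie^{iEz}$ in \eqref{CS}. Since $k-h$ is even, the resulting integrands are $2\ell$-periodic. We raise the contour to ${\rm Im}\,\xi=5b/4$. The vertical sides cancel, and the top contributes $O(e^{-5bE/4})$. What remains is a loop around the only singular point crossed, $\xi=ib$, and around a cut running upward from it.

Put $\delta=\xi-ib$. By \eqref{zero}, equation \eqref{modes} has a regular singular point there, with both exponents equal to zero. So $\psi_h=O(\log\delta)$, and integrating \eqref{modes} once gives $v\phi_h=\tilde J+O(\delta^2\log\delta)$ for some constant $\tilde J$. Hence
\begin{equation}\label{local}
\frac{\phi_h}v=-\frac{9\tilde J}{4\delta^2}+O(\log\delta),\qquad\frac{\psi_h}v=O\Big(\frac{\log\delta}{\delta}\Big).
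\end{equation}

We must check that $J_h=|\tilde J|$ is nonzero. For the pseudoscalar $J_0=\pi^{-1/2}$. For $h\ge1$, $\psi_h(is)$ is a constant phase times a real function $y(s)$. By parity we can take either $y(0)>0$, $y_s(0)=0$, or $y(0)=0$, $y_s(0)>0$. On $0<s<b$ we have $v>0$, and \eqref{modes} becomes
\[
(vy_s)_s=m^2vy .
\]
So $y$ and $vy_s$ are positive and increasing: the wave function grows monotonically behind the wall. Therefore
\begin{equation}\label{J}
J_h=\frac1m\lim_{s\to b}vy_s>0\qquad\text{for every }h\ge1 .
\end{equation}

Let the loop run along both sides of the cut and around a circle of radius $1/E$. The double pole in \eqref{local} contributes its residue, and the other terms are bounded directly. We obtain
\[
|\mathcal C|=\frac{9\pi J_h}{4\ell}\,E\,e^{-bE}\Big[1+O\Big(\frac{\log E}{E^2}\Big)\Big],\qquad\mathcal S=O\big(e^{-bE}\log E\big).
\]
With \eqref{limit} and \eqref{b} this gives the main result. \emph{For every meson $h$}, as $E\to\infty$,
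\begin{equation}\label{thermal}
\Gamma_h(E)=\frac{27\pi g^2J_h^2}{64\,\ell^2}\;E^5\,e^{-E/T}\,\Big[1+O\Big(\frac{\log^2E}{E^2}\Big)\Big].
\end{equation}
At leading order the species enters only through the constant $J_h>0$. Equation \eqref{thermal} also shows that the temperature in \eqref{bound} is optimal.

\emph{The pion spectrum in closed form.} For $h=0$ the lines are at $E=j\pi/\ell$ with $j=1,2,\dots$, and $\mathcal C$ is a Fourier coefficient of the elliptic function $v^{-2}$. Put $x=(-1)^je^{-E/2T}$, and integrate $e^{iE\xi}v^{-2}$ around a period parallelogram whose base lies on the real axis. The slanted sides cancel, and the top is $x^3$ times the base. The poles inside are at $ib$ and $\ell+2ib$, modulo $2\ell$. By \eqref{zero}, each has principal part $-9/(4\delta^2)$. Thus
\[
(1-x^3)\int_{-\ell}^{\ell}\frac{e^{iE\xi}}{v^2}\,d\xi=\frac{9\pi}2\,E\,e^{-bE}\,(1+x),
\]
and on every line, with no large-$E$ approximation,
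\begin{equation}\label{pion}
\Gamma_0(E)=\frac{27g^2}{64\,\ell^2}\;E^5\,e^{-E/T}\Big(\frac{1+x}{1-x^3}\Big)^2 .
\end{equation}
The last factor is exponentially close to one. On the lowest line already $|x|=e^{-\pi/\sqrt3}\simeq0.16$.

\emph{Tensor glueballs.} These obey a different wave equation and couple through a different vertex. A tensor glueball of mass $m$ is a transverse traceless perturbation $\eta_{\mu\nu}\to\eta_{\mu\nu}+G(v)H_{\mu\nu}(x)$, where \cite{BPR}
\begin{equation}\label{glue}
\partial_v\big[v(v^3-1)\partial_vG\big]=-\tfrac94m^2vG .
\end{equation}
The profile $G$ is regular at $v=1$ and falls as $v^{-3}$. We normalize it so that $H$ is canonical and $G(1)>0$.

Varying \eqref{action} gives the coupling $\kappa\int vG\,H^{\mu\nu}\,{\rm tr}\,F_{\mu A}F_\nu{}^A$. For a polarization tensor $\varepsilon^{\mu\nu}$ the amplitude is
\[
\mathcal M=\varepsilon^{\mu\nu}\Big\{\big[P_\mu P'_\nu\,e\!\cdot\! e'+P\!\cdot\! P'\,e_\mu e'_\nu+O(M)\big]\!\int\! vG\psi_n\psi_{n'}\,dz+MM'e_\mu e'_\nu\!\int\! vG\phi_n\phi_{n'}\,dz\Big\}.
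\]
By \eqref{wkb}, both integrals tend to
\[
\hat G=\frac1{2\ell}\int_0^{2\ell}G\cos Ez\,dz ,
\]
which vanishes unless $k$ is even. Since $P\cdot P'/M^2\to-1$, the terms in $e_\mu e'_\nu$ cancel at order $M^2$, leaving $\mathcal M/M^2\to\varepsilon^{00}\,\mathbf e\cdot\mathbf e'\,\hat G$. The spin sum is $\sum|\varepsilon^{00}|^2=2p^4/3m^4$, so $\Gamma_G/M^2\to p^5\hat G^2/12\pi m^4$.

The profile is holomorphic in $v$ near $v=1$ and in $1/v$ near infinity. As a function of $\xi$ it is therefore even, $2\ell$-periodic and holomorphic near the real axis. The only singular point of \eqref{glue} with $0<{\rm Im}\,\xi<3b/2$ is $\xi=ib$, modulo $2\ell$. For $0<v<1$, integrating \eqref{glue} gives
\[
v(1-v^3)\,\partial_vG=-\tfrac94m^2\int_v^1\bar v\,G(\bar v)\,d\bar v .
\]
So $G$ stays positive and grows as $v$ decreases. The Frobenius expansion at $v=0$ then has the form
\[
G=\text{holomorphic}-L\,[1+O(\delta^2)]\log\delta,\qquad L=\tfrac94m^2\int_0^1vG\,dv>0 .
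\]
The same contour as before gives $|\hat G|=(\pi L/\ell E)\,e^{-bE}[1+O(E^{-2})]$. Hence, \emph{for every tensor glueball},
\begin{equation}\label{gluethermal}
\lim_{n\to\infty}\frac{\Gamma_G}{M^2}=\frac{\pi L^2}{12\,\ell^2m^4}\;E^3\,e^{-E/T}\,\big[1+O(E^{-2})\big],
\end{equation}
with the same temperature as the mesons.

\emph{The isovector current.} Take $N_f=2$ and let $V_n$ be a neutral isovector. It can also emit a charged pion through the Yang--Mills vertex $\kappa\int v\,\epsilon^{abc}\partial_\xi A^a_\mu A^{b\mu}A^c_\xi$, where now $A=A^a\tau^a/2$. Up to a phase the amplitude is
\[
\mathcal M=\frac{e\cdot e'}{\sqrt{\pi\kappa}}\int_0^{2\ell}(\psi_n'\psi_{n'}-\psi_n\psi_{n'}')\,dz ,
\]
which vanishes unless $k$ is odd. By \eqref{wkb}, the limiting width for each charge is
\begin{equation}
\Gamma_\pi(E)=\frac{E\,I(E)^2}{8\pi^2\kappa\,\ell^2},\qquad I(E)=\int_{-\ell}^\ell\frac{e^{iE\xi}}v\,d\xi .
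\end{equation}

This integrand is antiperiodic under $\xi\to\xi+2\ell$, so the vertical sides of a contour add instead of cancelling. We integrate around the rectangle with vertices $\pm\ell$ and $\pm\ell+6ib$. The top is $e^{-6bE}$ times the base. The interior poles at $ib$ and $5ib$ contribute $3\pi(e^{-bE}-e^{-5bE})$. The half-residues on the two sides cancel because $\cos E\ell=0$. Dividing by $1-e^{-6bE}$ and using the period $6ib$, we find exactly
\begin{equation}\label{two}
I(E)=3\pi\,\frac{\sinh(E/T)}{\sinh(3E/2T)}+2\sin(E\ell)\;{\rm P}\!\!\int_0^\infty\frac{e^{-Es}\,ds}{v(\ell+is)} .
\end{equation}

The first term comes from the singularity behind the wall. By itself it would give $\Gamma_\pi\propto Ee^{-E/T}$ at large $E$, which is invariant phase space times a Boltzmann weight. The second term comes from the boundary. Since $v(\ell+is)\simeq-9/s^2$ at small $s$, it behaves as $-\frac49\sin(E\ell)/E^3$. It overtakes the first term at $E\simeq3M_{KK}$.

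So the isovector spectrum is not purely thermal. It has a thermal component at the temperature \eqref{T} and a hard power-law tail, resembling the two components used to fit measured spectra \cite{BKR}.

\section{Discussion and conclusions}

The proposal of \cite{Bechi}, that the Boltzmann factor is a tunneling probability in the bulk, is realized in a Lorentz-invariant solution of supergravity, for physical hadrons and with computed prefactors. The temperature is no longer a free parameter. It is independent of $N$, $\lambda$, $N_f$, the collision energy and the emitted species. It exceeds the Hawking temperature $M_{KK}/2\pi$ of the Euclidean horizon by the factor $2\pi/B(\frac13,\frac12)\simeq1.49$, because it is set by the singularity behind that horizon. A similar sensitivity to singularities is known for black hole correlators \cite{FHKS}. With $M_{KK}=949$ MeV, fixed by the $\rho$ mass \cite{SS1,SS2}, one finds $T\simeq226$ MeV. This is close to the $200$ MeV put in by hand in \cite{Bechi}, and above the $160$--$170$ MeV of fits to hadron yields.

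The results have three limits of scope. They hold at leading order in $1/N$ and $1/\lambda$, so the resonance must lie below the string scale $\sqrt\lambda\,M_{KK}$. They describe the first decay, and we have not derived the spectrum at the end of the cascade, which is the subject of \cite{HM}. Finally, they concern the energy distribution of each species. The constants $J_h$ and $L$ depend on the species, and we do not claim that the relative abundances are those of an equilibrium gas.

\end{document}
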